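\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\im}{im}

\begin{document}

\title{On Finitely Presented Inverse Monoids of Intermediate Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20M18, 20M05; Secondary 03D10, 16P90}
\keywords{Inverse monoid, finite presentation, intermediate growth, counter machine}

\begin{abstract}
We construct finitely presented inverse monoids of intermediate growth. More
generally, we determine the growth orders of finitely presented inverse monoids
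up to a fixed polynomial factor: they are the orders of the non-decreasing
submultiplicative functions that are computable from above. The orders
$[n^{\log n}]$ and $[\exp(\sqrt n)]$, and the growth order of the Grigorchuk
group, are realized exactly. The examples can be chosen finitely presented as
ordinary monoids. Alternatively, they can be chosen $E$-unitary with a free
abelian maximal group image.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Grigorchuk \cite{G84} proved that a finitely generated group may grow faster than
every polynomial and slower than every exponential function. Whether a finitely
presented group can do so is a central open problem \cite{G26}, and the
conjectured answer is negative \cite[Conjecture 11.3]{GP}. It is also known that
a group cannot have very slow intermediate growth.

\begin{theorem}[\cite{ST}]\label{th:ST}
There is $c>0$ such that every finitely generated group whose growth function is
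at most $n^{c(\log\log n)^c}$ for all large $n$ has polynomial growth.
\end{theorem}

Arbitrary semigroups are much less rigid. Semigroups of intermediate growth
appeared in \cite{BST}, and finitely presented ones come from the work of Shearer
\cite{She} and Kobayashi \cite{Ko}. Belov and Ivanov \cite{BI} built finitely
presented semigroups whose growth is polynomial of non-integral degree. When no
finite presentation is required, Smoktunowicz and Bartholdi \cite{SB} realized
every increasing submultiplicative function up to a polynomial factor, and Bell
and Zelmanov \cite{BZ} obtained an exact description.

Inverse semigroups, that is, semigroups of partial bijections closed under
inversion, lie between these two classes. For them the problem reads as follows.

\begin{problem}\label{pr:main}
Does there exist a finitely presented inverse semigroup of intermediate growth?
\end{problem}

One cannot simply adjoin inverses to the semigroup examples. The new elements
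$ww^{-1}$ are commuting idempotents, and they tend to have exponentially many
different products. The closest earlier result that we know is due to Shneerson
and Easdown (see also \cite{SE11}), and it is negative.

\begin{theorem}[\cite{SE96}]\label{th:SE}
A finitely generated inverse semigroup with zero that is defined by finitely many
relations of the form $w=0$ has either polynomial or exponential growth.
\end{theorem}

The growth rates of free inverse monoids were computed in \cite{KNSW}, where
further references can be found. We know of no earlier example answering
Problem~\ref{pr:main}.

We give a positive answer, and we find all the growth orders that occur, up to a
polynomial factor. In particular, neither Theorem~\ref{th:ST} nor
Theorem~\ref{th:SE} extends to finitely presented inverse monoids. Finite
presentability of an inverse monoid can be understood in the variety of inverse
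monoids or in the variety of all monoids. The second property is strictly
stronger, since free inverse monoids of positive rank fail it \cite{Sch}. Our
answer holds in both senses.

The construction uses counter machines. Their simulation in semigroups is
classical (see the survey \cite{Sa}), and Rodaro and Silva \cite{RS} simulated
them in amalgams of inverse semigroups to prove undecidability. To estimate
growth, we need a simulation in which \emph{every} word, including those that
describe no intended computation, is determined by two runs of the machine and
a bounded number of integers.

The results are stated in Section~\ref{s:main}, and definitions are collected in
Section~\ref{s:prelim}. In Section~\ref{s:monoid} we attach a finitely presented
inverse monoid to a counter machine. In Section~\ref{s:growth} we choose the
machine and estimate the growth. Section~\ref{s:unitary} treats the $E$-unitary
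examples, and Section~\ref{s:final} lists remaining questions.

\section{Main results}\label{s:main}

\begin{definition}
A function $f\colon\N\to[1,\infty)$ is \emph{admissible} if it is non-decreasing,
satisfies $f(m+n)\le f(m)f(n)$, and is \emph{computable from above}, which means
that the set $\{(n,t)\in\N\times\mathbb{Q}: f(n)<t\}$ is recursively enumerable.
\end{definition}

The growth function of a finitely presented inverse monoid is admissible, because
the equalities between words can be enumerated. We prove the converse up to a
polynomial factor.

\subsection{The monoids $M_f$}

\begin{theorem}\label{th:main}
For every admissible function $f$ there is an inverse monoid $M_f$, finitely
presented as a monoid, such that
\[
 f(n)\preceq\gamma_{M_f}(n)\preceq n^{29}f(n).
\]
If in addition $f(n)\ge n^5$ and $f$ is bounded by a polynomial, then
\[
 n^{24}f(n)(\log n)^{-4}\preceq\gamma_{M_f}(n)\preceq n^{24}f(n)(\log n)^3 .
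\]
\end{theorem}

\subsection{Growth orders}

A real number $\alpha$ is \emph{right-computable} if the set of rationals greater
than $\alpha$ is recursively enumerable.

\begin{corollary}\label{cor:exact}
Suppose that $nf(n)\preceq f(n)$. Then $[f]$ is the growth order of a finitely
presented inverse monoid if and only if it contains an admissible function. In
particular:
\begin{enumerate}
\item the orders $[n^{\log n}]$ and $[\exp(n/\log n)]$ occur, and so does the
growth order of the first Grigorchuk group;
\item for $0<\alpha<1$, the order $[\exp(n^\alpha)]$ occurs if and only if
$\alpha$ is right-computable.
\end{enumerate}
\end{corollary}

\begin{corollary}\label{cor:gap}
There is a finitely presented inverse monoid of intermediate growth whose growth
function satisfies $\gamma(n)\preceq n^{\tau(n)}$ for every computable
non-decreasing unbounded function $\tau\colon\N\to\N$.
\end{corollary}

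\begin{corollary}\label{cor:GK}
Every right-computable number $\alpha\ge29$ is the Gelfand--Kirillov dimension of
a finitely presented inverse monoid.
\end{corollary}

\subsection{$E$-unitary monoids}

The monoid $M_f$ has a zero. The same growth can be obtained from an extension of
a semilattice by an abelian group.

\begin{theorem}\label{th:unitary}
For every admissible function $f$ there is an $E$-unitary inverse monoid $U_f$,
finitely presented as an inverse monoid, whose maximal group image is free
abelian and whose growth function satisfies
$f(n)\preceq\gamma_{U_f}(n)\preceq n^{29}f(n)$.
\end{theorem}

\section{Preliminaries}\label{s:prelim}

We write $\N=\{0,1,2,\dots\}$. Partial maps act on the right and are composed
from left to right. The identity map of a set $E$ is denoted by $[E]$. Constants
implied by $O(\cdot)$ may depend on $f$ and on the machine, but not on $n$.

\subsection{Growth functions}

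For a monoid $M$ with a finite generating set, $\gamma_M(n)$ is the number of
elements represented by words of length at most $n$. We write $f\preceq g$ if
there is an integer $C\geq 1$ with $f(n)\le Cg(Cn)$ for all large $n$. The
\emph{growth order} $[f]$ is the class of $f$ under the associated equivalence.
The order $[\gamma_M]$ is independent of the generating set. It is
\emph{intermediate} if $n^d\preceq\gamma_M(n)$ for all $d$, while
$e^n\not\preceq\gamma_M(n)$. The \emph{Gelfand--Kirillov dimension} of $M$ is
$\limsup\log\gamma_M(n)/\log n$.

\subsection{Inverse monoids}

We refer to \cite[Chapter 5]{Ho}. A monoid with an involutive anti-automorphism
$s\mapsto\bar s$ is inverse, with $s^{-1}=\bar s$, if and only if it satisfies
\begin{equation}\label{eq:inverse}
 s\bar ss=s,\qquad s\bar s\,t\bar t=t\bar t\,s\bar s .
\end{equation}
Idempotents of an inverse monoid commute, and homomorphic images of inverse
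monoids are inverse. An inverse monoid is \emph{$E$-unitary} if it has a
homomorphism to a group under which only idempotents go to the identity.

\subsection{Counter machines}

All our machines have five counters. A \emph{machine} consists of a finite set
$Q$ of states, $|Q|\ge2$, and a finite set of transitions. A transition $c$ has a
source state, a target state, a vector $\delta_c\in\{-1,0,1\}^5$, and a set
$Z_c\subseteq\{1,\dots,5\}$ of \emph{tested} counters, on which $\delta_c$
vanishes.

A \emph{configuration} is a pair $(q;\kappa)\in Q\times\Z^5$. The transition $c$
applies to it if $q$ is the source of $c$, the vectors $\kappa$ and
$\kappa+\delta_c$ are non-negative, and $\kappa_i=0$ for $i\in Z_c$. The result
consists of the target of $c$ and the vector $\kappa+\delta_c$. A \emph{run} from
a configuration is a finite, possibly empty, sequence of transitions that apply
in succession. A machine is \emph{deterministic} if at most one transition
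applies to each configuration.

\begin{theorem}[{Minsky \cite[Chapter 14]{Mi}}]\label{th:Minsky}
For every recursively enumerable set $P\subseteq\N^2$ there is a deterministic
machine with states $q_4$ and $q_\dagger$ that neither tests nor changes the fifth
counter and has the following property. For $m,j,N\in\N$, some run from
$(q_4;m,0,j,0,N)$ reaches $q_\dagger$ if and only if $(m,j)\in P$.
\end{theorem}

The usual statement has two counters and input $2^m3^j$. To obtain the form above,
first compute this number in counter $2$, using counter $4$ as an auxiliary one.

\section{The monoid $S_{\mathcal A}$}\label{s:monoid}

Throughout this section $\mathcal A$ is an arbitrary machine.

\subsection{Partial translations}

Let $V=\Z^{15}$, with coordinates $l_i,r_i,h_i$ for $1\le i\le5$. Define
$\kappa\colon V\to\Z^5$ by $\kappa_i=l_i+r_i-h_i$, and put
$H=\ker\kappa\cong\Z^{10}$. Informally, when $h_i=0$ the $i$-th counter is a
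segment with a marked point, and $l_i,r_i$ are the distances from this point to
the two ends.

A \emph{box} is a product $B\subseteq V$ of fifteen sets, each of which is $\Z$, a
ray $\{j,j+1,\dots\}$, or a singleton $\{j\}$. The integers $j$ are the
\emph{thresholds} of the box. A \emph{block} is a set $Q\times B$ or
$\{q\}\times B$, where $B$ is a box. Translates and non-empty intersections of
blocks are blocks. The group $H$ acts on $Q\times V$ by translations, so
\[
 L=\{[E]g: E\text{ is a block},\ g\in H\}\cup\{0\}
\]
is an inverse monoid of partial bijections. Here $0$ is the empty map.

\begin{lemma}\label{lem:L}
The monoid $L$ is finitely presented as a monoid.
\end{lemma}

\begin{proof}
The vectors with $(l_i,r_i,h_i)=\pm(1,0,1)$ or $\pm(0,1,1)$ for one $i$, and with
all other coordinates zero, generate $H$. Add the generators $0$,
$e_q=[\{q\}\times V]$, and, for each of the fifteen coordinates $\xi$, the identity
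maps $\rho_\xi$ and $\varepsilon_\xi$ of the blocks $\{\xi\ge0\}$ and $\{\xi=0\}$.

Take a finite presentation of $H$. Impose the relations saying that $0$ is a zero
and that the $e_q$ are central idempotents with $e_qe_{q'}=0$ for $q\neq q'$.
Require that $\rho_\xi$ and $\varepsilon_\xi$ be idempotents that commute with a
finite generating set of $H\cap\ker\xi$, and with $\rho_\eta,\varepsilon_\eta$ for
$\eta\ne\xi$. Then $g^{-1}\rho_\xi g$ and $g^{-1}\varepsilon_\xi g$ depend only on
$j=\xi(g)$, and we denote them by $\rho_\xi(j)$ and $\varepsilon_\xi(j)$. Finally,
impose
\[
 \rho_\xi\rho_\xi(1)=\rho_\xi(1)\rho_\xi=\rho_\xi(1),\quad
 \varepsilon_\xi\rho_\xi=\rho_\xi\varepsilon_\xi=\varepsilon_\xi,\quad
 \varepsilon_\xi\rho_\xi(1)=\rho_\xi(1)\varepsilon_\xi=0 .
\]
All these relations hold in $L$.

By the conjugates of the last relations, the $\rho_\xi(j)$ form a decreasing chain
of idempotents. The idempotent $\varepsilon_\xi(i)$ lies below $\rho_\xi(j)$ for
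$j\le i$, and it annihilates $\rho_\xi(j)$ and $\varepsilon_\xi(j)$ on both sides
for $j>i$. For $\xi\ne\eta$ the map $(\xi,\eta)\colon H\to\Z^2$ is onto. Hence, by
conjugation, $\rho_\xi(i),\varepsilon_\xi(i)$ commute with
$\rho_\eta(j),\varepsilon_\eta(j)$ for all $i,j$.

Every word therefore reduces to $0$, or to a product of at most one $e_q$, at most
one idempotent for each coordinate, and an element of $H$. Different products of
this kind are different maps.
\end{proof}

Deriving infinitely many commutation relations from one by conjugation is a
familiar device (compare \cite{Ba}). The coordinates $h_i$ are introduced for this
purpose.

We call a block $\{q\}\times B$ \emph{standard} if $B$ is defined by $h=0$ and by
conditions $(l_i,r_i)\in B_i$, where each $B_i$ is one of the sets
\[
 W_0=\{l\ge0,\ r\ge0\},\qquad W_1=\{l\ge0,\ r\ge1\},\qquad W_*=\{(0,0)\}.
\]
For a block $D$, put $L(D)=[D]L[D]$.

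\begin{lemma}\label{lem:corner}
Let $D,D'$ be standard blocks. Then the monoid $L(D)$ is finitely generated, and
$[D]L[D']\subseteq L(D)L(D')$.
\end{lemma}

\begin{proof}
A non-zero element of $[D]L[D']$ has the form $x=[E]g$, where $E\subseteq D$ and
$E+g\subseteq D'$. Since $h(g)=0$, we have $g=\sum n_ig_i$, where $g_i$ adds $1$ to
$l_i$ and subtracts $1$ from $r_i$.

Let $D=D'$. If $B_i=W_*$, then $n_i=0$. If $B_i=W_a$ with $a\in\{0,1\}$, put
$x_i=[D]g_i[D]$, and let $y_i,y_i'$ be the identity maps of $D\cap\{r_i=a\}$ and
$D\cap\{l_i=0\}$. By convexity, $x=[E]\prod x_i^{n_i}$. For $j\geq0$, the elements
\[
 x_i^jx_i^{-j},\qquad x_i^jy_ix_i^{-j},\qquad x_i^{-j}x_i^j,\qquad x_i^{-j}y_i'x_i^j
\]
of $L(D)$ impose the conditions $r_i\ge a+j$, $r_i=a+j$, $l_i\ge j$ and $l_i=j$,
respectively. So $[E]$ is a product of such elements, and the first claim follows.

In general, the sets $B_i$ and $B_i'$ of $D$ and $D'$ are nested for every $i$.
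Indeed, the only non-nested pair is $W_1,W_*$, and it is excluded because $g$
preserves $l_i+r_i$. Let $g'$ be the sum of $n_ig_i$ over those $i$ with
$B_i'\subseteq B_i$. Then $E+g'\subseteq D\cap D'$, and $x$ is the product of
$[E]g'\in L(D)$ and $[E+g'](g-g')\in L(D')$.
\end{proof}

\subsection{Defining relations}

To a transition $c$ we attach two standard blocks, $D_c$ over its source and $R_c$
over its target. For $i\in Z_c$, the $i$-th set of both blocks is $W_*$. If the
$i$-th entry of $\delta_c$ is $-1$, the $i$-th set of $D_c$ is $W_1$. If this entry
is $1$, the $i$-th set of $R_c$ is $W_1$. All the remaining sets are $W_0$.

Changing the state and adding $\delta_c$ to $r$ defines a bijection
$\pi(c)\colon D_c\to R_c$. It induces an isomorphism
$x\mapsto x^c=\pi(c)^{-1}x\pi(c)$ from $L(D_c)$ onto $L(R_c)$.

\begin{definition}
The monoid $S=S_{\mathcal A}$ is generated by $L$ and by two letters $c,\bar c$ for
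each transition $c$. Its defining relations are those of $L$, those saying that
$0$ is a zero, and
\begin{align}
 [D_c]c&=c=c[R_c], & [R_c]\bar c&=\bar c=\bar c[D_c], \label{eq:R1}\\
 xc&=cx^c, & \bar cx&=x^c\bar c\quad(x\in L(D_c)), \label{eq:R2}\\
 c\bar c&=[D_c], & c\bar c'&=0\quad(c\ne c'). \label{eq:R3}
\end{align}
\end{definition}

These relations combine those of HNN extensions of inverse semigroups \cite{Ya}
with those of polycyclic monoids and graph inverse semigroups \cite{NP,AH}. It is
enough to impose \eqref{eq:R2} on generators of $L(D_c)$. So $S$ is a finitely
presented monoid, by Lemmas~\ref{lem:L} and~\ref{lem:corner}. We measure length
using the generators from Lemma~\ref{lem:L} and the letters $c,\bar c$.

Inversion in $L$ and the exchange $c\leftrightarrow\bar c$ extend to an involutive
anti-automorphism $s\mapsto\bar s$ of $S$.

\subsection{Reduction of words}

A \emph{word} $w$ defines a partial map $\pi(w)$ of $Q\times V$, where $\pi(x)=x$
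for $x\in L$ and $\pi(\bar c)=\pi(c)^{-1}$. We write $\dom w$ and $\im w$ for its
domain and image. If they are non-empty, they are blocks, and $\pi(w)$ acts on the
second coordinate by a translation. Note that $\pi$ need not respect the relations
$c\bar c'=0$.

\begin{lemma}\label{lem:cancel}
Let $x\in L$. In $S$ we have $cx\bar c=\pi(c)x\pi(c)^{-1}\in L$, and $cx\bar c'=0$
for $c\ne c'$.
\end{lemma}

\begin{proof}
Write $[R_c]x[R_c]=y^c$. Then $cx\bar c=cy^c\bar c=yc\bar c=y$. By
Lemma~\ref{lem:corner} we can write $[R_c]x[R_{c'}]=y_1^cy_2^{c'}$, and so
$cx\bar c'=y_1c\bar c'y_2=0$.
\end{proof}

A word is \emph{positive} if it contains no letter $\bar c$. Its \emph{path} is the
sequence of transitions occurring in it. The path determines the translation vector
modulo $H$. By the choice of the blocks $D_c$, if $u$ is positive and
$(q,\omega)\in\dom u$, then the path of $u$ is a run from $(q;\kappa(\omega))$.

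\begin{lemma}\label{lem:positive}
Let $u,v$ be positive words with the same path. The following hold in $S$.
\begin{enumerate}
\item[(a)] $u=u[\im u]$.
\item[(b)] If $\pi(u)=\pi(v)$, then $u=v$. In particular, $u=[\dom u]u$.
\item[(c)] $u\bar v=\pi(u)\pi(v)^{-1}\in L$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $E$ is a block and $a$ is a transition or an element of $L$, then
$[E]a=[E]a[E\pi(a)]$. For a transition this follows from \eqref{eq:R1} and
\eqref{eq:R2}, applied to $x=[E\cap D_c]$. Now use induction on the length of $u$.

(b) We use induction on the length of the path. The case of the empty path is
clear. Write $u=u_1cx$ and $v=v_1cx'$ with $x,x'\in L$. By (a), we may replace $x$
by $[\im u_1c]x$, and $x'$ by $[\im v_1c]x'$. Then $x$ and $x'$ have domains inside
$R_c$, and both have image $\im u$. Hence $x'x^{-1}=y^c$ for some $y\in L(D_c)$,
and $x'=y^cx$. With $E=\dom cx$ we obtain
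\[
 u=u_1[E]\cdot cx,\qquad v=v_1y[E]\cdot cx .
\]
These transformations preserve $\pi$, and $\pi(cx)$ is injective on $E$. Thus
$\pi(u_1[E])=\pi(v_1y[E])$, and the induction hypothesis applies.

(c) Apply Lemma~\ref{lem:cancel} repeatedly.
\end{proof}

\begin{proposition}\label{prop:form}
Let $w$ be a word that is non-zero in $S$. Then $w=\bar uv$ in $S$, where $u,v$ are
positive words with
\[
 \dom u=\dom v\neq\varnothing,\qquad \pi(w)=\pi(u)^{-1}\pi(v).
\]
The total length of their paths is at most the number of letters $c,\bar c$ in $w$.
\end{proposition}

\begin{proof}
Use Lemma~\ref{lem:cancel} to remove factors $cx\bar c'$ for as long as possible.
Since $w\ne0$, we have $c=c'$ at each step, so $\pi$ is preserved. The result is a
word $\bar u_0v_0$ with $u_0,v_0$ positive. Put $E=\dom u_0\cap\dom v_0$. By
Lemma~\ref{lem:positive}(b), we may take $u=[E]u_0$ and $v=[E]v_0$.
\end{proof}

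\begin{proposition}\label{prop:inverse}
The monoid $S$ is inverse, and $s^{-1}=\bar s$.
\end{proposition}

\begin{proof}
Let $s=\bar uv$ be as in Proposition~\ref{prop:form}. Lemma~\ref{lem:positive}
gives $u\bar u=v\bar v=[\dom u]$. Hence $s\bar s=\bar uu$ and $s\bar ss=s$. By
\eqref{eq:inverse}, it remains to show that $\bar uu$ and $\bar ww$ commute for all
positive words $u,w$. Equivalently, their product must be fixed by the involution.

If neither path is a suffix of the other, then $u\bar w=0$ by
Lemma~\ref{lem:cancel}. Otherwise, by symmetry, let $u=u_1u_2$, where $u_2$ has the
same path as $w$. Then $u\bar ww=u_1xw$ with $x=\pi(u_2)\pi(w)^{-1}\in L$. The
positive word $u_1xw$ has the same path as $u$, and its map $\pi(u)[\im w]$ is the
restriction of $\pi(u)$ to a set $E$ that is a block or is empty. By
Lemma~\ref{lem:positive}(b), $u_1xw=[E]u$. Thus $\bar uu\bar ww=\bar u[E]u$, which
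is fixed by the involution.
\end{proof}

\subsection{Actions on runs}\label{ss:action}

Fix a configuration $\sigma$. Let $\Omega_\sigma$ be the set of pairs $(p,\omega)$,
where $p$ is a run from $\sigma$, $\omega\in V$, and $p$ ends in a configuration of
the form $(q;\kappa(\omega))$.

An element of $L$ keeps $p$ fixed and acts on $\omega$ as it acts on $(q,\omega)$.
This is well defined because $H=\ker\kappa$. A letter $c$ is defined at $(p,\omega)$
exactly when $(q,\omega)\in D_c$. In that case $pc$ is a run, and $c$ replaces $p$
by $pc$ and translates $\omega$ as $\pi(c)$ does. The letter $\bar c$ acts by the
inverse partial bijection.

Different transitions have disjoint images, because they leave different last
letters in the run. The other relations in \eqref{eq:R1}--\eqref{eq:R3} hold by
definition. So $S$ acts on $\Omega_\sigma$, with $0$ acting as the empty map.
Looking at the pairs with empty run, for all $\sigma$, we see that $L$ embeds in $S$.

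For $\sigma=(q;\kappa)$, let $\omega_\sigma\in V$ be the point with $l=h=0$ and
$r=\kappa$. If $p$ is a run from $\sigma$, regarded as a positive word, then
$(q,\omega_\sigma)\in\dom p$.

\section{Growth of $M_f$}\label{s:growth}

Let $f$ be admissible. Replacing $f$ by $4f$, we assume that $f\ge4$.

\subsection{The machine}

Call a pair $(m,j)\in\N^2$ \emph{forbidden} if $f(mj)<4^j$. The forbidden pairs form
a recursively enumerable set. Take the machine of Theorem~\ref{th:Minsky} for this
set, and add three states $q_1,q_2,q_3$ and the following transitions.
\[
\begin{array}{c|c|c|c}
 c&\text{states}&\delta_c&Z_c\\ \hline
 a_1&q_1\to q_1&(-1,1,0,0,0)&\varnothing\\
 t&q_1\to q_2&(0,0,0,0,0)&\{1\}\\
 a_2&q_2\to q_2&(1,-1,0,0,0)&\varnothing\\
 b_0,\ b_1&q_2\to q_1&(0,0,0,0,-1)&\{2,3,4\}\\ \hline
 d_1&q_1\to q_3&(0,0,0,0,0)&\{2\}\\
 d_2&q_3\to q_3&(0,0,1,0,-1)&\varnothing\\ \hline
 d_3&q_3\to q_4&(0,0,0,0,0)&\varnothing
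\end{array}
\]
Denote the resulting machine by $\mathcal A_f$. We define $M_f$ to be the quotient of
$S_{\mathcal A_f}$ by the single relation
\begin{equation}\label{eq:dead}
 e_{q_\dagger}=0 .
\end{equation}
This is a Rees quotient. It is inverse and finitely presented as a monoid.

From $(q_1;m,0,0,0,N)$ the machine can perform up to $N$ cycles $a_1^mta_2^mb_i$,
with one binary choice in each. Alternatively, for any $j\le N$, it can use
$d_1d_2^jd_3$ to reach $(q_4;m,0,j,0,N-j)$ and start checking whether $(m,j)$ is
forbidden.

The \emph{record} of a run is the subsequence formed by its letters $b_0,b_1$.

\begin{lemma}\label{lem:runs}
A run that ends in the state $q_1$ with $\kappa_2=0$ is empty or ends with $b_0$ or
$b_1$. A run from a given configuration is determined by its record, its length, and
its numbers of letters $d_1$ and $d_2$.
\end{lemma}

\begin{proof}
The only other transition into $q_1$ is $a_1$, and it makes $\kappa_2$ positive. This
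proves the first claim. The machine never returns to $q_1$ or $q_2$ after $d_1$. So
$d_1$ can occur only once, either at the beginning or directly after the last letter
of the record. The only choices in a run are between $b_0$ and $b_1$, whether to use
$d_1$, and between $d_2$ and $d_3$. The listed data determine all of them.
\end{proof}

Call a configuration $\sigma$ \emph{safe} if no run from it reaches $q_\dagger$. In
that case \eqref{eq:dead} holds on $\Omega_\sigma$, so $M_f$ acts on $\Omega_\sigma$.

\begin{lemma}\label{lem:safe}
Let $n,k\ge1$, $4^k\le f(n)$ and $m\ge2n/k$. Then the configurations
$(q_1;m-i,i,0,0,k)$, $0\le i\le m$, are safe.
\end{lemma}

\begin{proof}
A run from such a configuration can enter the machine of Theorem~\ref{th:Minsky} only
at $(q_4;m,0,j,0,k-j)$ with $j\le k$. So we must show that $f(mj)\ge4^j$. This is
clear if $j=0$ or $mj\ge n$. Otherwise $\lceil n/(mj)\rceil\le2n/(mj)\le k/j$, and
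submultiplicativity gives $4^k\le f(n)\le f(mj)^{k/j}$.
\end{proof}

If a positive word $u$ has non-empty path and non-empty domain, then its domain lies
in a translate of a standard block. It therefore has a coordinatewise least point
$(q,\omega)$. We call $(q;\kappa(\omega))$ the \emph{base} of $u$.

The next lemma bounds the number of choices in a non-zero word. The time needed to
recognize a forbidden pair plays no role in it.

\begin{lemma}\label{lem:kill}
Let $u$ be a positive word that is non-zero in $M_f$. Suppose that its path has length
at most $n$ and has a record of length $k\ge2$. Then the base of $u$ has the form
$(q;m-i,i,0,0,N)$ with $N\ge k$, and no pair $(m,j)$ with $j<N$ is forbidden. In
particular, $4^{k-1}\le f(n)$.
\end{lemma}

\begin{proof}
Up to the last letter of the record, the path uses only $a_1,t,a_2,b_0,b_1$. These
transitions preserve $\kappa_1+\kappa_2$, $\kappa_3$ and $\kappa_4$. The letters
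$b_0,b_1$ test counters $3$ and $4$ and decrease counter $5$. This gives the form of
the base.

Write $u=u_1u_2$, where $u_1$ ends with the first letter of the record, and put
$E=\im u_1\cap\dom u_2$. Then $u=u_1[E]u_2$ by Lemma~\ref{lem:positive}. Each of the
first four counters is tested somewhere in $u$, and all letters act by translations.
Hence every coordinate other than $l_5$ and $r_5$ is constant on $E$. The least point
of $E$ is the image of the least point of $\dom u$, so its configuration is
$\sigma=(q_1;m,0,0,0,N-1)$. Choose $g\in H$ that moves this point to
$(q_1,\omega_\sigma)$.

Suppose that $(m,j)$ is forbidden for some $j<N$. Then some run $p=d_1d_2^jd_3\cdots$
from $\sigma$ reaches $q_\dagger$. The positive word $w=gp$ is defined at the least
point of $E$. Since $p$ never tests the fifth counter, $w$ remains defined when $l_5$
and $r_5$ are increased. Thus $E\subseteq\dom w$, and in $M_f$ we have
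\[
 [E]=[E]w\bar w=[E]we_{q_\dagger}\bar w=0 .
\]
This contradicts $u\ne0$.

Finally, there are $m$ letters $a_1$ between any two consecutive letters of the record.
So $m(k-1)\le n$, and $4^{k-1}\le f(m(k-1))\le f(n)$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}\label{ss:proof}

\begin{proof}[The upper bounds]
Let $w$ be a word of length at most $n$ that is non-zero in $M_f$. The thresholds of
$\dom w$ and $\im w$, and the entries of the translation vector of $\pi(w)$, are at
most $n+1$ in absolute value. Write $w=\bar uv$ as in Proposition~\ref{prop:form}, and
let $p,p'$ be the paths of $u,v$. If both are empty, then $w=\pi(w)\in L$. There are
$O(n^{15}\cdot n^{10})$ such elements.

Otherwise the common domain of $u$ and $v$ has a least point. Let $\sigma=(q;\kappa)$
be its configuration, so that $p$ and $p'$ are runs from $\sigma$. Multiplying $u$ and
$v$ on the left by the same element of $H$ does not change $\bar uv$. We may therefore
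assume that the least point is $(q,\omega_\sigma)$.

The maps $\pi(u)$ and $\pi(v)$ send this point to the least points of $\dom w$ and
$\im w$. Each transition changes a counter by at most $1$. It follows that $\kappa$,
and then also the translation vectors of $u$ and $v$, have entries $O(n)$.

Given $(\sigma,p,p')$, there are $O(1)$ possible domains. Each of the two translation
vectors lies in a known coset of $H$, and so has $O(n^{10})$ possible values. By
Lemma~\ref{lem:positive}(b), these data determine $u$ and $v$. Hence
\begin{equation}\label{eq:count}
 \gamma_{M_f}(n)=O\bigl(n^{25}+n^{20}T(n)\bigr),
\end{equation}
where $T(n)$ is the number of triples $(\sigma,p,p')$ that arise.

Put $N=\kappa_5$. A run from $\sigma$ contains at most $N$ letters $d_2$. By
Lemma~\ref{lem:runs}, at most $2(N+1)(n+1)$ runs from $\sigma$ of length at most $n$
have a given record. So the number of triples in which both records have length at most
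$1$ is $O(n^5\cdot n^2\cdot n^2)=O(n^9)$.

For the other triples, Lemma~\ref{lem:kill} applies to $u$ or $v$. Let $\nu\geq1$ be an
upper bound for their values of $N$. There are $O(n^2\nu)$ choices of $\sigma$. Each
record has length at most $1+\log_4f(n)$, so there are $O(\sqrt{f(n)})$ choices for it.
This gives
\[
 O\Bigl(n^2\nu\cdot\bigl(\sqrt{f(n)}\,\nu n\bigr)^2\Bigr)=O\bigl(n^4\nu^3f(n)\bigr)
\]
triples. By \eqref{eq:count},
\[
 \gamma_{M_f}(n)=O\bigl(n^{29}+n^{24}\nu^3f(n)\bigr).
\]
We can always take $\nu=O(n)$. Lemma~\ref{lem:kill} also gives
$4^{N-1}\le f(m(N-1))$ with $m,N=O(n)$. So if $f$ is polynomially bounded, we can take
$\nu=O(\log n)$. Both upper bounds follow.
\end{proof}

\begin{proof}[The lower bounds]
Let $n\geq1$, $k=\lfloor\log_4f(n)\rfloor$ and $m_0=\lceil2n/k\rceil$. We have $k\geq1$,
and $k=O(n)$ because $f(n)\le f(1)^n$. By Lemma~\ref{lem:safe}, the $m_0^2$
configurations
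\[
 \sigma=(q_1;m-i,i,0,0,k),\qquad m_0\le m<2m_0,\quad 0\le i<m_0,
\]
are safe. From each of them there are $2^km_0$ runs of the form
\[
 a_1^{m-i}ta_2^mb_{\epsilon_1}\,(a_1^mta_2^mb_{\epsilon_2})\cdots
 (a_1^mta_2^mb_{\epsilon_k})\,a_1^j,\qquad 0\le j<m_0,
\]
all of length $O(n)$. Choose two such runs $p,p'$. Choose also $g,g'$ from a fixed set
of $n^{10}$ elements of $H$ of length $O(n)$. Put $e=[\{(q_1,\omega_\sigma)\}]$,
$u=epg$ and $v=ep'g'$. The element $e$ has length $O(n)$, and hence so does $\bar uv$.

We claim that $\bar uv\in M_f$ determines $(\sigma,p,g,p',g')$. On $\Omega_\sigma$ it
sends $(p,\eta)$ to $(p',\eta')$, where $\eta,\eta'$ are the images of $\omega_\sigma$
under $u,v$. Suppose that $\bar uv=\bar u_1v_1$, where the second element is built from
$(\sigma_1,p_1,g_1,p_1',g_1')$. Then $\bar u_1$ is defined at $(p,\eta)$, so $p_1$ is a
suffix of $p$. By symmetry, $p_1=p$. Consequently $\eta$ is also the image of
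$\omega_{\sigma_1}$ under $u_1$. Applying $\kappa$ gives $\sigma_1=\sigma$, and then
$g_1=g$. Comparing the images of $(p,\eta)$ gives $p_1'=p'$ and $g_1'=g'$.

Thus, for some constant $C$,
\[
 \gamma_{M_f}(Cn)\ge m_0^2\,(2^km_0n^{10})^2\ge\tfrac14\,n^{20}m_0^4f(n).
\]
Since $m_0\ge1$, this gives the first lower bound. If $f$ is polynomially bounded, then
$k=O(\log n)$, and $m_0\ge n/k$ gives the second.
\end{proof}

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:exact}]
The condition $nf(n)\preceq f(n)$ depends only on $[f]$, and by iteration it implies
$n^{29}f(n)\preceq f(n)$. So the general statement follows from Theorem~\ref{th:main}.

The functions $\exp(\log^2(n+e))$ and $\exp(n/\log(n+2))$ are admissible and satisfy the
condition. So does $\exp(n^\alpha)$ for right-computable $\alpha\in(0,1)$. The first
Grigorchuk group has solvable word problem and is commensurable with its direct square
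\cite{G84}. Hence its growth function $\gamma$ is admissible, and
$n\gamma\preceq\gamma^2\preceq\gamma$.

Conversely, let $\gamma\in[\exp(n^\alpha)]$ be computable from above. There are integers
$C$ and $n_0\geq2$ with $|\log\log\gamma(n)-\alpha\log n|\le C$ for $n\ge n_0$. A rational
$\beta$ exceeds $\alpha$ if and only if $\log\log\gamma(n)+C<\beta\log n$ for some
$n\ge n_0$. This condition is recursively enumerable.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gap}]
Let $K$ be Kolmogorov complexity and, as in \cite{ZL}, put $\mu(n)=\min_{j\ge n}K(j)$.
This function is non-decreasing, unbounded and computable from above. For $\tau$ as in
the statement, the least $j$ with $\tau(j)>\tau(n)$ exceeds $n$ and is computable from
$\tau(n)$. Hence $\mu(n)\le\log_2\tau(n)+O(1)$ for large $n$.

Put $F(n)=(n+2)^{\mu(n)+1}$, $f(0)=1$, and
\[
 f(n)=\min\{F(n_1)\cdots F(n_j): j\geq1,\ n_i\ge1,\ n_1+\dots+n_j=n\}.
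\]
The function $f$ is admissible, and $n^{29}f(n)\le n^{29}F(n)\le n^{\tau(n)}$ for large
$n$. Every decomposition of $n$ has at least $\sqrt n$ parts or a part of size at least
$\sqrt n$. So $f(n)\ge\min\{2^{\sqrt n},F(\lceil\sqrt n\,\rceil)\}$, which is
superpolynomial. The monoid $M_f$ is as required.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:GK}]
Apply the second part of Theorem~\ref{th:main} to $f(n)=(n+1)^{\alpha-24}$.
\end{proof}

\section{The $E$-unitary monoids $U_f$}\label{s:unitary}

We now store the binary choices in idempotents, so that they do not affect the maximal
group image. Again assume that $f\ge4$.

Delete $b_1$ from the machine $\mathcal A_{f^2}$. Let $S'$ be the monoid of the remaining
machine, and let $M'$ be its quotient by \eqref{eq:dead}. Lemmas
\ref{lem:runs}--\ref{lem:kill} hold for $M'$, with $f^2$ in place of $f$ and with the same
proofs. There are now only $n+1$ records of length at most $n$. So the count in
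Subsection~\ref{ss:proof} gives $T(n)=O(n^9+n^3\cdot(n^3)^2)$, and
$\gamma_{M'}(n)=O(n^{29})$.

Put $R=R_{b_0}$. In the variety of inverse monoids, adjoin to $M'$ a generator $\varphi$
subject to
\[
 \varphi^2=\varphi=\varphi[R],\qquad \varphi0=0\varphi=0,\qquad
 \varphi x=x\varphi\quad(x\in L(R)).
\]
By Lemma~\ref{lem:corner}, the resulting inverse monoid $F$ is finitely presented. The
substitution $\varphi\mapsto[R]$ is a retraction of $F$ onto $M'$. We include $[R]$ among
the generators of both monoids.

\begin{lemma}\label{lem:F}
We have $f(n)\preceq\gamma_F(n)\preceq n^{29}f(n)$.
\end{lemma}

\begin{proof}
Put $k=\lfloor\log_2f(n)\rfloor$ and $m=\lceil2n/k\rceil$. By Lemma~\ref{lem:safe}, the
configuration $\sigma=(q_1;m,0,0,0,k)$ is safe. For $J\subseteq\{1,\dots,k\}$, let $w_J$
be the word $(a_1^mta_2^mb_0)^k$ with $\varphi$ inserted after the $j$-th letter $b_0$ for
each $j\in J$. It has length $O(n)$.

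Let $\varphi$ act on $\Omega_\sigma$ as the identity map of the set of pairs $(p,\omega)$
that lie over $R$ and whose record has length in $J$. This defines an action of $F$. In
it, $w_{J'}$ is defined at the pair consisting of the empty run and $\omega_\sigma$ if and
only if $J'\subseteq J$. So the $2^k\ge f(n)/2$ elements $w_J$ are distinct.

For the upper bound, let $w$ be a word of length at most $n$ that is non-zero in $F$. Let
$s\in M'$ be its image under the retraction, and let $s_1,s_2,\dots$ be the images of its
prefixes that end in $\varphi$. Moving idempotents to the left gives
\begin{equation}\label{eq:flags}
 w=\Bigl(\prod_i s_i\varphi s_i^{-1}\Bigr)s .
\end{equation}
In particular $s\ne0$. We identify the non-zero elements of $M'$ with their unique
preimages in $S'$. For each $s$, fix a decomposition $s=\bar uv$ as in
Proposition~\ref{prop:form}, with paths of length at most $n$. Fix also a point
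$(q,\omega)\in\dom u$, and put $\sigma=(q;\kappa(\omega))$.

Put $u_i=us_i$. Since $\bar uu=ss^{-1}\le s_is_i^{-1}$, we have
\[
 u_iu_i^{-1}=[\dom u],\qquad
 w=\bar u\Bigl(\prod_iu_i\varphi u_i^{-1}\Bigr)v .
\]
So $u_i$ is defined at the point of $\Omega_\sigma$ formed by the empty run and $\omega$.
No letter $\bar c$ is defined at a pair with empty run. Hence
Proposition~\ref{prop:form} represents $u_i$ by a positive word, with domain $\dom u$ and
with a path of length at most $2n$. As $u_i=u_i[R]$, we may take its image inside $R$.

By Lemma~\ref{lem:runs}, the path of $u_i$ is empty or ends with $b_0$. The runs from
$\sigma$ that stay in $\{q_1,q_2\}$ are prefixes of one another. So this path is
determined by the length $k_i$ of its record. Lemma~\ref{lem:kill} gives
$2^{k_i-1}\le f(2n)$.

If $k_i=k_j$, then $u_j=u_ix$ by Lemma~\ref{lem:positive}(b), where
$x=\pi(u_i)^{-1}\pi(u_j)\in L(R)$. Since $x$ commutes with $\varphi$ and
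$xx^{-1}=[\im u_i]$, we get $u_j\varphi u_j^{-1}=u_i\varphi u_i^{-1}$. Thus $w$ is
determined by $s$ and the set of numbers $k_i$. There are at most $4f(2n)$ such sets, so
$\gamma_F(n)\le4f(2n)\gamma_{M'}(n)$.
\end{proof}

Divide the transitions into three classes: $\{a_1,t,a_2,b_0\}$, $\{d_1,d_2\}$, and all
the others. Let $X$ be the set of generators of $F$ other than $0$. Define
$\theta\colon X\to V\times\Z^3$ as follows. The first component is the translation vector
of the generator, taken to be zero for $\varphi$. The second component is the $j$-th basis
vector for a transition $c$ of the $j$-th class, its negative for $\bar c$, and zero for
all other generators.

In every defining relation, either both sides are zero in $F$, or both sides have the same
sum of values of $\theta$. So $\theta$ extends to $F\setminus\{0\}$, and it is additive on
non-zero products.

\begin{lemma}\label{lem:pure}
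If $w\in F\setminus\{0\}$ and $\theta(w)=0$, then $w$ is an idempotent.
\end{lemma}

\begin{proof}
By \eqref{eq:flags}, $w$ is an idempotent multiplied by $\bar uv$, where $\dom u=\dom v$
and $\theta(u)=\theta(v)$. The paths of $u$ and $v$ are runs from one configuration, and
they have equally many transitions in each class. Since $b_1$ has been deleted, these
numbers determine a run. So the paths coincide. The translation vectors coincide too, and
therefore $u=v$ by Lemma~\ref{lem:positive}(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:unitary}]
Denote the zero of $F$ by $z$. The inverse monoid $F$ has a finite presentation on
$X\cup\{z\}$ that consists of the relations making $z$ a zero, some relations $w=w'$ with
$\theta(w)=\theta(w')$, and some relations $w=z$. Here $w,w'$ are words over $X^{\pm1}$.
Let $G$ be the group generated by $\theta(X)$. It is free abelian of rank at most $18$.
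Fix a finite group presentation of $G$ on $X$.

Define the inverse monoid $U_f$ on $X\cup\{z\}$ as follows. Keep the relations $w=w'$, and
replace each relation $w=z$ by $w=wz$. Instead of making $z$ a zero, require that $z$ be a
central idempotent, that $zxx^{-1}=zx^{-1}x=z$ for $x\in X$, and that $zr=z$ for each
defining relator $r$ of $G$.

The map $\theta$ extends to a homomorphism $U_f\to G$ with $\theta(z)=0$. The ideal $zU_f$
is a group whose generators $zx$ satisfy the relations of $G$, so $\theta$ maps it
isomorphically onto $G$. Every homomorphism from $U_f$ to a group factors through
$s\mapsto zs$. Hence $G$ is the maximal group image.

Comparing presentations shows that the Rees quotient $U_f/zU_f$ is $F$. Suppose that
$\theta(s)=0$. If $s\in zU_f$, then $s=z$. Otherwise $s$ is an idempotent by
Lemma~\ref{lem:pure}. Thus $U_f$ is $E$-unitary. Finally,
\[
 \gamma_F(n)\le\gamma_{U_f}(n)\le\gamma_F(n)+O(n^{18}),
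\]
and Lemma~\ref{lem:F} completes the proof.
\end{proof}

\section{Final remarks}\label{s:final}

Our results do not decide whether a finitely presented \emph{group} can have intermediate
growth. The maximal group images of $M_f$ and $U_f$ are abelian, and the argument depends
on the generators being only partially defined. The results do show that a proof of the
conjecture for groups cannot apply to all inverse monoids, or even to all $E$-unitary ones.

We have made no attempt to lower the exponent $29$.

\begin{problem}
Which numbers below $29$ are Gelfand--Kirillov dimensions of finitely presented inverse
monoids?
\end{problem}

In Section~\ref{s:unitary} the conjugates of $\varphi$ commute because of the identities
\eqref{eq:inverse}. We did not derive this from finitely many monoid relations.

\begin{problem}
Is there an $E$-unitary inverse monoid of intermediate growth that is finitely presented as
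a monoid?
\end{problem}

\begin{thebibliography}{99}

\bibitem{AH} C. J. Ash and T. E. Hall, \emph{Inverse semigroups on graphs}, Semigroup Forum
\textbf{11} (1975).

\bibitem{Ba} G. Baumslag, \emph{A finitely presented metabelian group with a free abelian
derived group of infinite rank}, Proc. Amer. Math. Soc. \textbf{35} (1972).

\bibitem{BZ} J. Bell and E. Zelmanov, \emph{On the growth of algebras, semigroups, and
hereditary languages}, Invent. Math. \textbf{224} (2021).

\bibitem{BI} A. Ya. Belov and I. A. Ivanov, \emph{Construction of semigroups with some exotic
properties}, Comm. Algebra \textbf{31} (2003).

\bibitem{BST} V. V. Belyaev, N. F. Sesekin and V. I. Trofimov, \emph{Growth functions of
semigroups and loops}, Ural. Gos. Univ. Mat. Zap. \textbf{10} (1977).

\bibitem{G84} R. I. Grigorchuk, \emph{Degrees of growth of finitely generated groups and the
theory of invariant means}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{48} (1984).

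\bibitem{G26} R. I. Grigorchuk, \emph{On the reduction of GAP Conjecture to certain classes of
groups and around}, arXiv:2611.16279.

\bibitem{GP} R. I. Grigorchuk and I. Pak, \emph{Groups of intermediate growth: an introduction
for beginners}, arXiv:math/0607384.

\bibitem{Ho} J. M. Howie, \emph{Fundamentals of semigroup theory}, Oxford University Press,
1995.

\bibitem{KNSW} M. Kambites, C.-F. Nyberg-Brodda, N. Szak\'acs and R. Webb, \emph{The growth of
free inverse monoids}, arXiv:2407.10489.

\bibitem{Ko} Y. Kobayashi, \emph{A finitely presented monoid which has solvable word problem
but has no regular complete presentation}, Theoret. Comput. Sci. \textbf{146} (1995).

\bibitem{Mi} M. L. Minsky, \emph{Computation: finite and infinite machines}, Prentice-Hall,
1967.

\bibitem{NP} M. Nivat and J.-F. Perrot, \emph{Une g\'en\'eralisation du mono\"\i de
bicyclique}, C. R. Acad. Sci. Paris S\'er. A \textbf{271} (1970).

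\bibitem{RS} E. Rodaro and P. V. Silva, \emph{Amalgams of inverse semigroups and reversible
two-counter machines}, arXiv:1105.1905.

\bibitem{Sa} M. Sapir, \emph{Minsky machines and algorithmic problems}, arXiv:1504.07736.

\bibitem{Sch} B. M. Schein, \emph{Free inverse semigroups are not finitely presentable}, Acta
Math. Acad. Sci. Hungar. \textbf{26} (1975).

\bibitem{ST} Y. Shalom and T. Tao, \emph{A finitary version of Gromov's polynomial growth
theorem}, Geom. Funct. Anal. \textbf{20} (2010).

\bibitem{She} J. B. Shearer, \emph{A graded algebra with a non-rational Hilbert series},
J. Algebra \textbf{62} (1980).

\bibitem{SE96} L. M. Shneerson and D. Easdown, \emph{Growth and existence of identities in a
class of finitely presented inverse semigroups with zero}, Internat. J. Algebra Comput.
\textbf{6} (1996).

\bibitem{SE11} L. M. Shneerson and D. Easdown, \emph{Growth of finitely presented Rees
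quotients of free inverse semigroups}, Internat. J. Algebra Comput. \textbf{21} (2011).

\bibitem{SB} A. Smoktunowicz and L. Bartholdi, \emph{Images of Golod--Shafarevich algebras
with small growth}, Q. J. Math. \textbf{65} (2014).

\bibitem{Ya} A. Yamamura, \emph{HNN extensions of inverse semigroups and applications},
Internat. J. Algebra Comput. \textbf{7} (1997).

\bibitem{ZL} A. K. Zvonkin and L. A. Levin, \emph{The complexity of finite objects and the
development of the concepts of information and randomness by means of the theory of
algorithms}, Russian Math. Surveys \textbf{25} (1970).

\end{thebibliography}

\end{document}
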